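\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathbf{E}}
\newcommand{\cSet}{\mathbf{Set}}
\newcommand{\cTop}{\mathbf{Top}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\reach}[2]{\rightsquigarrow_{#1}^{#2}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[A short proof of topological completeness]{A Short Proof of the Completeness Theorem for Topological Doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghilardi and Marqu\`es characterizing the small modal categories that embed in a power of the category of topological spaces. The topologies are placed on an iterated ultrapower, and their basic open sets are read directly from the left-hand side of the loop contraction axiom.
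\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of a completeness theorem of Ghilardi and Marqu\`es \cite{GMtop}. It concerns first-order logic with a closure connective $\Diamond$, where sorts denote spaces, function symbols denote continuous maps and contexts carry the product topology. In categorical form, the theorem says that a small modal category has a conservative modal functor into a power of $\cTop$ exactly when it satisfies three axioms: S4, \emph{product independence} and \emph{loop contraction}. The last of these is the inequality
\[ \Diamond R_1\Diamond R_2\cdots\Diamond R_m A\le\Diamond A, \]
where $R_1,\dots,R_m$ ranges over the \emph{acceptable loops}, an inductively generated class of sequences of relations.

The difficulty is to topologize a set-valued model so that products, subspaces and closures all come out right at once. The original proof starts from a chain of models with a relation between each model and the next. It closes these relations under composition, products and partial maps, so as to obtain a functor into an auxiliary category of relational sequences. Four lemmas then provide a suitable functor from that category to $\cTop$. One must also check that the closure has not added too much. For this, each derivation of a related pair is converted into a labeled path with two kinds of steps, and the paths are realigned whenever a product is formed.

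Our proof also uses a chain $M_0\subseteq M_1\subseteq\cdots$, but it needs no closure, no conversion of derivations and no auxiliary category. The $n$-th relation of the chain induces an operator $\Diamond_n$ on arbitrary subsets of the union. We number the diamonds of the loop contraction axiom consecutively, and we put $b\in M_k$ in the $n$-th neighborhood of $a$ when
\[ a\in\Diamond_nR_n\,\Diamond_{n+1}R_{n+1}\cdots\Diamond_{k-1}R_{k-1}\{b\} \]
for some acceptable loop. Each ingredient of the axiom then yields one of the required properties in a few lines.

\begin{center}\small
\begin{tabular}{ll}
\toprule
Ingredient & Property of the topologies\\
\midrule
identity loops & points of $\Diamond A$ are in the closure of $A$\\
concatenation & the neighborhoods are nested and open\\
conjugation by partial maps & arrows are continuous, subobjects are subspaces\\
products of loops & products carry the product topology\\
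the inequality itself & points in the closure of $A$ are in $\Diamond A$\\
\bottomrule
\end{tabular}
\end{center}

\noindent
This works because we let a map shift the index of a neighborhood by one, which is enough for continuity. The chain is built by ultrapowers, without Robinson diagrams or pseudo-colimits. Apart from the basic theory of the categories involved, the only result that we quote is G\"odel's completeness theorem for classical first-order logic.

\para{Related work}
The propositional case goes back to McKinsey and Tarski \cite{MT}, and Sgro \cite{Sgro} axiomatized a different first-order logic of interior operators on product spaces. Modal categories come from \cite{GMcat}. According to \cite{GMtop}, product independence and the construction of topologies from chains of relations originate in Ghilardi's thesis \cite{Ghi}, which treats relational languages.

The only earlier proof of the full theorem that we know is that of \cite{GMtop}, and we owe several things to it. Lemma~\ref{lem:extension} is its Extension Lemma, which we prove again by another method, although product independence enters through essentially the same inequality. The idea of controlling a related pair of points by an acceptable loop is also there. Our contribution is to make loops, with one relation per stage, the \emph{definition} of the topology (see Remark~\ref{rem:compare}). Realizing a finitely satisfiable set of conditions in an ultrapower is a standard technique \cite[Ch.~4]{CK}. Our neighborhoods also resemble the unions of sums $U_n+\dots+U_k$ used to build group topologies from sequences \cite{PZ}.

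\para{Overview of the paper}
The definitions are collected in \S~\ref{sec:prelim}. In \S~\ref{sec:axioms}, we state the three axioms and verify them in $\cTop$. The theorem is proved in \S~\ref{sec:main}, where \S~\ref{subsec:construct} turns a suitable chain into a topological model and \S~\ref{subsec:complete} produces the chain.

\para{Notations}
We write $\pi_X$ for the projection of a product onto $X$, and $f:X\pto Y$ for a partial map. Operators act on the expression to their right, so $\Diamond R\Diamond A$ means $\Diamond(R(\Diamond A))$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modal categories}

The following notions are those of \cite{GMcat,GMtop}.

\begin{definition}
An \emph{f-Boolean category} is a finitely complete category with a pullback-stable orthogonal factorization system, whose left and right classes are called \emph{surjections} and \emph{embeddings}, subject to two conditions.
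\begin{itemize}
\item Embeddings are monomorphisms, and regular monomorphisms are embeddings.
\item The embeddings into an object $X$, up to isomorphism, form a Boolean algebra $\Sub(X)$, and pullback along any arrow is a Boolean homomorphism.
\end{itemize}
An \emph{f-Boolean functor} is a functor preserving finite limits, surjections, embeddings and finite joins in each $\Sub(X)$.
\end{definition}

We call the elements of $\Sub(X)$ \emph{subobjects} and write $A\subseteq X$. An arrow $f$ has an inverse image operation $B\mapsto f^{-1}B$. Its left adjoint is the direct image $A\mapsto fA$, given by the factorization. For $A\subseteq X$ and $B\subseteq Y$, we put $A\times B=\pi_X^{-1}A\wedge\pi_Y^{-1}B$.

\begin{definition}
A \emph{modal category} is an f-Boolean category with an operator $\Diamond$ on each $\Sub(X)$ that preserves finite joins and satisfies
\[ \Diamond f^{-1}B\le f^{-1}\Diamond B\quad\text{for arrows $f$},\qquad
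   \Diamond A=m^{-1}\Diamond mA\quad\text{for embeddings $m$}. \]
A \emph{modal functor} is an f-Boolean functor commuting with $\Diamond$. It is \emph{conservative} if it is injective on each $\Sub(X)$, or equivalently if it reflects inequalities between subobjects.
\end{definition}

The dual operator $\Box=\neg\Diamond\neg$ preserves finite meets and satisfies
\begin{equation}\label{eq:cont}
f^{-1}\Box B\le\Box f^{-1}B .
\end{equation}
The category $\cTop$ is modal, with continuous surjections, subspace embeddings and topological closure. So are its powers, componentwise.

\para{Relations and partial maps}
A \emph{relation from $X$ to $Y$} is a subobject $R\subseteq X\times Y$. It acts on subobjects of $X$ by $RA=\pi_Y(R\wedge\pi_X^{-1}A)$. Converses $R^{-1}$ and products $R\times R'$ of relations are formed as for sets. A \emph{partial map} $f:X\pto Y$ is an arrow from a subobject $\dom f\subseteq X$ to $Y$. We identify it with its graph $\dom f\to\dom f\times Y\to X\times Y$. This is a relation, being a split monomorphism followed by a pullback of an embedding. Every embedding $m:Y\to X$ has a partial inverse $X\pto Y$, namely the identity of $Y$ with $Y$ regarded as a subobject of $X$.

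\subsection{Boolean and topological models}

A \emph{topological model} of a modal category $\cE$ is a modal functor $\cE\to\cTop$. A \emph{Boolean model} is an f-Boolean functor $M:\cE\to\cSet$, with no condition on $\Diamond$. We identify $M(X\times Y)$ with $M(X)\times M(Y)$, and $M(A)$ with a subset of $M(X)$ when $A\subseteq X$. We write $a\vDash A$ for $a\in M(A)$. Arrows, partial maps and relations keep their names in $M$. Since $M$ preserves the Boolean operations and both kinds of image, we have $M(RA)=R\,M(A)$.

\begin{theorem}[G\"odel]\label{thm:godel}
Let $A\not\le B$ be subobjects of an object of a small f-Boolean category. Then $M(A)\not\subseteq M(B)$ for some Boolean model $M$.
\end{theorem}

This is the completeness of classical many-sorted logic with possibly empty sorts \cite{MR,AG}, applied to the Boolean doctrine $\Sub$ (see \cite{GMcat}). A model of that doctrine is a Boolean model, since it preserves finite products and since being injective, being surjective and being an equalizer are first-order conditions. The same result is the starting point in \cite{GMtop}.

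A Boolean model $N$ \emph{extends} $M$ if $M$ is a subfunctor of $N$. In that case $M(A)\subseteq N(A)$ and $M(\neg A)\subseteq N(\neg A)$, so $M(A)=N(A)\cap M(X)$ and the notation $a\vDash A$ is unambiguous. In $\cSet$, ultrapowers and directed unions preserve finite limits, surjections, injections and finite unions. Hence an ultrapower of a Boolean model is a Boolean model, which extends it through the constant functions, and the union of a chain of extensions is a Boolean model.

\section{The topological axioms}\label{sec:axioms}

The three axioms are taken from \cite[\S~3]{GMtop}. The first is
\begin{equation}\tag{S4}\label{S4}
A\le\Diamond A=\Diamond\Diamond A,
\end{equation}
which every topological closure satisfies.

\subsection{Product independence}

The second axiom requires, for all $A\subseteq X$ and $B\subseteq Y$, that
\begin{equation}\tag{PI}\label{PI}
\Diamond A\times\Diamond B\le\Diamond(A\times B).
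\end{equation}
It holds in $\cTop$, because an open box $U\times V$ meets $A\times B$ as soon as $U$ meets $A$ and $V$ meets $B$.

\subsection{Loop contraction}

A \emph{loop anchored at $X$} is a sequence $R_1,\dots,R_m$, where $R_i$ is a relation from $X_i$ to $X_{i-1}$ and $X_0=X_m=X$. The \emph{acceptable} loops form the least class with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} It contains the empty loop at each object.
\item\label{A2} It is closed under inserting an identity relation at any position.
\item\label{A3} It is closed under concatenating loops with the same anchor.
\item\label{A4} If it contains a loop $w$ anchored at $X$, then it contains $f,w,f^{-1}$ for each partial map $f:X\pto Y$.
\item\label{A5} If it contains $R_1,\dots,R_m$ and $R'_1,\dots,R'_m$, then it contains $R_1\times R'_1,\dots,R_m\times R'_m$.
\end{enumerate}
The third axiom requires, for each acceptable loop and each subobject $A$ of its anchor, that
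\begin{equation}\tag{LC}\label{LC}
\Diamond R_1\Diamond R_2\cdots\Diamond R_mA\le\Diamond A.
\end{equation}

\begin{proposition}\label{prop:LC}
The category $\cTop$ satisfies \eqref{LC}.
\end{proposition}

\begin{proof}
Say that an open set $U\subseteq X$ \emph{travels} along a loop anchored at $X$ if there are open sets $U_i\subseteq X_i$ with $U_0=U_m=U$ and $R_i^{-1}U_{i-1}\subseteq U_i$ for $1\le i\le m$.

We show by induction that every open set travels along every acceptable loop. The case \ref{A1} is trivial. For \ref{A2} repeat one of the $U_i$, and for \ref{A3} concatenate the sequences. For \ref{A4}, let $U\subseteq Y$ be open and choose an open $V\subseteq X$ with $V\cap\dom f=f^{-1}U$. Then $f^{-1}U\subseteq V$ and $fV\subseteq U$, so we may put $U$ at both ends of a sequence for $V$. For \ref{A5}, open boxes travel by taking termwise products, and unions of them travel by taking termwise unions.

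Now let $U$ be the complement of $\Diamond A$. If $U_i$ misses a set $S$, then $U_{i-1}$ misses $R_iS$, and therefore misses $\Diamond R_iS$ because it is open. As $U_m$ misses $A$, it follows that $U_0=U$ misses the left-hand side of \eqref{LC}.
\end{proof}

\section{Topological modal categories}\label{sec:main}

\begin{definition}
A \emph{topological} modal category is one that satisfies \eqref{S4}, \eqref{PI} and \eqref{LC}.
\end{definition}

\begin{theorem}[Ghilardi--Marqu\`es]\label{thm:main}
For a small modal category $\cE$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cE$ is topological;
\item there are a set $I$ and a conservative modal functor $\cE\to\cTop^I$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
A modal functor preserves partial maps, acceptable loops and all the operations occurring in the axioms. Each instance of an axiom in $\cE$ is thus sent by each component of the functor to an instance in $\cTop$, which holds by \S~\ref{sec:axioms}. By conservativity, it holds in $\cE$.
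\end{proof}

For the converse, we fix a small topological modal category $\cE$.

\subsection{Constructing topological models}\label{subsec:construct}

\begin{definition}
An \emph{infinitesimal extension} of a Boolean model $M$ is an extension $N$ together with relations ${\prec}\subseteq M(X)\times N(X)$, one for each object $X$, such that:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $a\prec a$ for all $a\in M(X)$;
\item\label{E2} if $a\prec b$ and $a'\prec b'$, then $(a,a')\prec(b,b')$;
\item\label{E3} for $a\in M(X)$ and $A\subseteq X$, we have $a\vDash\Diamond A$ if and only if $a\prec b$ for some $b\vDash A$.
\end{enumerate}
\end{definition}

One may read $a\prec b$ as ``$b$ is infinitely close to $a$.'' Suppose that we are given a chain $M_0\subseteq M_1\subseteq\cdots$ in which $(M_{n+1},\prec_n)$ is an infinitesimal extension of $M_n$, and let $M$ be its union. For an arbitrary subset $S\subseteq M(X)$, put
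\[ \Diamond_nS=\{a\in M_n(X)\mid a\prec_nb\text{ for some }b\in S\}. \]
These operators are monotone, and \ref{E1}--\ref{E3} give respectively
\begin{align}
S\cap M_n(X)&\subseteq\Diamond_nS,\label{D1}\\
\Diamond_nS\times\Diamond_nS'&\subseteq\Diamond_n(S\times S'),\label{D2}\\
\Diamond_nM(A)&\subseteq M(\Diamond A).\label{D3}
\end{align}

\begin{definition}\label{def:reach}
Let $n<k$, $a\in M_n(X)$ and $b\in M_k(X)$. We write $a\reach{n}{k}b$ if there is an acceptable loop $R_n,\dots,R_{k-1}$ anchored at $X$ such that
\[ a\in\Diamond_nR_n\,\Diamond_{n+1}R_{n+1}\cdots\Diamond_{k-1}R_{k-1}\{b\}. \]
For $a\in M_n(X)$, we put $V_n(a)=\{b\mid a\reach{n}{k}b\text{ for some }k>n\}$.
\end{definition}

\begin{lemma}\label{lem:reach}
These relations have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r1} If $a\prec_nb$, then $a\reach{n}{n+1}b$. In particular, $a\reach{n}{n+1}a$ for all $a\in M_n(X)$.
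\item\label{r2} If $a\reach{n}{k}b$ and $b\reach{k}{l}c$, then $a\reach{n}{l}c$.
\item\label{r3} Let $f:X\pto Y$ be a partial map defined at $a$ and $b$, with $a\in M_n(X)$. If $a\reach{n+1}{k}b$, then $f(a)\reach{n}{k+1}f(b)$.
\item\label{r4} If $a\reach{n}{k}b$ and $a'\reach{n}{k}b'$, then $(a,a')\reach{n}{k}(b,b')$.
\item\label{r5} If $a\reach{n}{k}b$ and $b\vDash A$, then $a\vDash\Diamond A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{r1} Use the loop consisting of one identity, which is acceptable by \ref{A1} and \ref{A2}.

\ref{r2} Concatenate the two loops, by \ref{A3}.

\ref{r3} Let $R_{n+1},\dots,R_{k-1}$ witness the hypothesis. Since $b\in M_k(X)$, \eqref{D1} gives $b\in\Diamond_kf^{-1}\{f(b)\}$. Since $f(a)\in M_n(Y)$, it also gives $f(a)\in\Diamond_nf\{a\}$. Therefore
\[ f(a)\in\Diamond_nf\;\Diamond_{n+1}R_{n+1}\cdots\Diamond_{k-1}R_{k-1}\;\Diamond_kf^{-1}\{f(b)\}. \]
This loop is acceptable by \ref{A4}, and $f(b)\in M_k(Y)\subseteq M_{k+1}(Y)$.

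\ref{r4} Both loops have length $k-n$, so their product is acceptable by \ref{A5}. It witnesses the conclusion, because \eqref{D2} gives, at each position $i$,
\[ \Diamond_iR_iS\times\Diamond_iR'_iS'\subseteq\Diamond_i(R_i\times R'_i)(S\times S'). \]

\ref{r5} By repeated use of \eqref{D3}, followed by \eqref{LC},
\[ a\in\Diamond_nR_n\cdots\Diamond_{k-1}R_{k-1}M(A)\subseteq M(\Diamond R_n\cdots\Diamond R_{k-1}A)\subseteq M(\Diamond A).\qedhere \]
\end{proof}

\begin{proposition}\label{prop:model}
Each $M(X)$ has a topology in which the sets $V_n(a)$, for the $n$ such that $a\in M_n(X)$, form a basis of open neighborhoods of $a$. With these topologies, $M$ is a topological model.
\end{proposition}

\begin{proof}
Whenever we write $V_n(a)$, we assume that $a\in M_n(X)$.

\emph{The topology.} Call $U\subseteq M(X)$ open if each $a\in U$ has $V_n(a)\subseteq U$ for some $n$. By \ref{r1} and \ref{r2}, we have $a\in V_n(a)$ and $V_{n+1}(a)\subseteq V_n(a)$, so this is a topology. If $a\reach{n}{k}b$, then $V_k(b)\subseteq V_n(a)$ by \ref{r2}, so $V_n(a)$ is open.

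\emph{Arrows and embeddings.} For a partial map $f$ defined at $a\in M_n(X)$, \ref{r3} shows that $f$ sends $V_{n+1}(a)\cap M(\dom f)$ into $V_n(f(a))$. Thus $f$ is continuous on its domain, taken with the subspace topology. In particular, $M$ is a functor into $\cTop$. An embedding of $\cE$ is sent to a continuous injection whose partial inverse is continuous, that is, to a subspace embedding. Surjections and finite joins are preserved because $M$ is a Boolean model.

\emph{Finite limits.} These are preserved at the level of sets, so only the topologies need checking. The space $M(1)$ is a point. Equalizers are embeddings, so they receive the subspace topology. For binary products, note that $a\reach{n}{k}b$ implies $a\reach{n}{l}b$ for all $l\ge k$, by \ref{r1} and \ref{r2}. Hence \ref{r4} gives
\[ V_n(a)\times V_n(a')\subseteq V_n((a,a')). \]
So every open subset of $M(X\times X')$ is open in the product topology. The converse holds because the projections are continuous.

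\emph{The modality.} If $a\vDash\Diamond A$, then every $V_n(a)$ meets $M(A)$, by \ref{E3} and \ref{r1}. If some $V_n(a)$ meets $M(A)$, then $a\vDash\Diamond A$ by \ref{r5}. Hence $M(\Diamond A)$ is the closure of $M(A)$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[\S~4.2.2]{GMtop}, the relation between stages $n$ and $k$ has to be stable under partial maps with $n$ and $k$ \emph{unchanged}. Arbitrarily many terms of a loop can then fall within one stage, which is why the paths used there have two kinds of steps and must be aligned. In Definition~\ref{def:reach}, each term has a stage of its own, so loops joining the same stages are already aligned. The cost is the shift of indices in \ref{r3}, which does not affect continuity.
\end{remark}

\subsection{Completeness of the topological semantics}\label{subsec:complete}

\subsubsection{The Extension Lemma}

It remains to find infinitesimal extensions. We take the product of one copy of $M(X)$ for each witness that is needed, and form the ultrapower by an ultrafilter on this product.

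\begin{lemma}\label{lem:extension}
Every Boolean model $M$ of $\cE$ has an infinitesimal extension.
\end{lemma}

\begin{proof}
Let $(X_j,A_j,a_j)_{j\in J}$ list all triples with $A_j\subseteq X_j$ and $a_j\in M(\Diamond A_j)$. The set $P=\prod_{j\in J}M(X_j)$ has the base point $o=(a_j)_{j\in J}$. For finite $F\subseteq J$, write $X_F=\prod_{j\in F}X_j$ and $A_F=\prod_{j\in F}A_j$, and let $p_F\in M(X_F)$ be the restriction of $p\in P$.

A \emph{term} is a function $u:P\to M(X)$ of the form $u(p)=g(c,p_F)$, where $F$ is finite, $g:Z\times X_F\to X$ is an arrow of $\cE$ and $c\in M(Z)$. Constant functions and coordinate projections are terms. By composing with projections, any finite number of terms can be written with the same $Z$, $c$ and $F$, and $F$ can be enlarged at will. In particular, a pair of terms is a term.

We claim that the following subsets of $P$ have the finite intersection property:
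\begin{align}
&\{p\mid p_j\vDash A_j\} &&\text{for $j\in J$},\label{U1}\\
&\{p\mid u(p)\vDash B\} &&\text{for terms $u$ and subobjects $B$ with $u(o)\vDash\Box B$}.\label{U2}
\end{align}
Take finitely many of them. Write the terms involved as $u_i(p)=g_i(c,p_F)$, with associated subobjects $B_i$, where $F$ also contains the chosen indices $j$. Put
\[ W=\bigwedge_ig_i^{-1}B_i\subseteq Z\times X_F,\qquad
   C=\neg\,\pi_Z\bigl(W\wedge(Z\times A_F)\bigr)\subseteq Z. \]
Then $(c,o_F)\vDash\Box W$ by \eqref{eq:cont}, and $C\times A_F\le\neg W$ by the definition of $C$. Using $C\le\Diamond C$, and then \eqref{PI} once for each element of $F$, we get
\[ C\times\prod_{j\in F}\Diamond A_j\le\Diamond(C\times A_F)\le\Diamond\neg W=\neg\Box W. \]
Since $o_F\vDash\prod_{j\in F}\Diamond A_j$, it follows that $c\nvDash C$. This means that $(c,b)\vDash W$ for some $b\in M(A_F)$. The point of $P$ that equals $b$ on $F$ and $o$ elsewhere lies in all the chosen sets, which proves the claim.

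Let $\mathcal U$ be an ultrafilter on $P$ containing the sets \eqref{U1} and \eqref{U2}. Let $N(X)=M(X)^P/\mathcal U$, and let $\prec$ consist of the pairs
\[ u(o)\prec[u]\qquad\text{for all terms }u. \]
Constant terms give \ref{E1}, and pairs of terms give \ref{E2}. For \ref{E3}, suppose first that $a\vDash\Diamond A$. Then $(X,A,a)$ has an index $j$, and the term $u(p)=p_j$ satisfies $a\prec[u]$ and $[u]\vDash A$, by \eqref{U1}. Suppose next that $a\nvDash\Diamond A$. Then every term with $u(o)=a$ has $u(o)\vDash\Box\neg A$, so $[u]\vDash\neg A$ by \eqref{U2}.
\end{proof}

\subsubsection{The proof of the main result}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} in Theorem~\ref{thm:main}]
Let $I$ be the set of triples $(X,A,B)$ with $A\not\le B$ in $\Sub(X)$. For each of them, Theorem~\ref{thm:godel} gives a Boolean model $M_0$ with a point satisfying $A\wedge\neg B$. Iterating Lemma~\ref{lem:extension} gives a chain of infinitesimal extensions starting at $M_0$. By Proposition~\ref{prop:model}, its union $M$ is a topological model. The point still satisfies $A\wedge\neg B$ in $M$, so $M(A)\not\subseteq M(B)$. These models are the components of a conservative modal functor $\cE\to\cTop^I$.
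\end{proof}

\section{Conclusion}

The proof has two independent halves. Product independence and the inequality $A\le\Diamond A$ provide infinitesimal extensions. Loop contraction turns the union of any $\omega$-chain of such extensions into a topological model. As with the construction of \cite{GMtop}, the resulting spaces are first countable, and the chain may start from any Boolean model.

The rules \ref{A1}--\ref{A5} can now be read as the axioms for a system of neighborhoods compatible with products and subspaces. It would be interesting to know whether \eqref{LC} already follows, in the presence of the other two axioms, from its instances of some bounded length.

\end{document}
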